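# Classical and variational Poisson cohomology of reductive quotients of arc spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational and classical cohomologies of a Poisson vertex algebra are known to agree under smoothness hypotheses on the underlying differential algebra. We prove that they agree for every Poisson vertex structure on $\mathcal O(J_\infty X)^G$, where $G$ is any reductive group acting on a smooth affine variety $X$. These algebras are in general singular and not differentially finitely generated. We describe their variational complex and compute the cohomology in two families. We also show that, for arbitrary Poisson vertex algebras, the comparison map need not be injective.

## 1. Introduction

The base field $k$ has characteristic $0$, and differential algebras are commutative, unital and purely even. A Poisson vertex algebra (PVA) $\mathcal V$ has a variational complex and a classical complex, related by an inclusion
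$$\varphi\colon C_{\rm PV}(\mathcal V)\to C_{\rm cl}(\mathcal V).$$
We use the definitions of [BDHKV]. We write $J_mX$ and $J_\infty X$ for the jet schemes and the arc space of $X$.

### Previous results

Bakalov, De Sole, Heluani, Kac and Vignoli [BDHKV, Theorem 1.1] proved that $\varphi$ is a quasi-isomorphism when $\mathcal V=\mathcal O(J_\infty\mathbb A^N)$ is an algebra of differential polynomials.

The strongest extension known to us is due to Butson and Nair [BN, §5]. Working with D-modules on a curve, they prove the comparison for *very smooth* algebras. This includes $\mathcal O(J_\infty X)$ for smooth affine $X$.

Both theorems require $\mathcal V$ to be smooth. This excludes the invariant rings that arise as associated graded algebras of orbifold vertex algebras, already for $k[u,u',u'',\dots]^{\{\pm1\}}$.

### New results

Reductive groups may be disconnected or finite.

**Theorem A.** *Let a reductive group $G$ act on a smooth, geometrically connected affine variety $X$, and let $A=\mathcal O(J_\infty X)^G$. Then the sesquilinear Harrison cohomology satisfies*
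$$H^n\big(C^s_{\rm sesq,Har}(A,A)\big)=0\qquad(n>s\ge1).$$
*For every PVA structure on the differential algebra $A$, the map $\varphi^*\colon H_{\rm PV}(A)\to H_{\rm cl}(A)$ is an isomorphism.*

There is no condition on the action, and the bracket need not extend to $\mathcal O(J_\infty X)$. The case $G=1$ recovers the results on arc algebras quoted above. Theorem 3.4 gives a version with more general smooth differential algebras in place of $\mathcal O(J_\infty X)$.

For linear actions, every case other than an algebra of differential polynomials lies outside the smooth setting.

**Proposition B.** *Let $W$ be a finite-dimensional $G$-module and $A=S(W\otimes k[\partial])^G$. Unless $A=S(W^G\otimes k[\partial])$, the algebra $A$ is neither formally smooth over $k$ nor finitely generated as a differential algebra.*

In the next two statements $k$ is algebraically closed, $X$ and $G$ are as in Theorem A, $P=\mathcal O(J_\infty X)$, and $\mathfrak g=\operatorname{Lie}G$ is placed in degree $1$. Consider the condition

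**(F)** some $J_mX$ contains a closed $G$-orbit with trivial stabilizer.

**Theorem C.** *Assume* (F), *and let $P$ carry a $G$-invariant PVA structure with basic complex $\widetilde C(P)$. Then*
$$C_{\rm PV}(P^G)\cong \mathcal B/\partial\mathcal B,\qquad \mathcal B=\big(\widetilde C(P)\otimes\Lambda\mathfrak g\big)^G,$$
*where $\partial$ and $d$ act on $\mathfrak g$ by* (5.3). *In particular, $H_{\rm cl}(P^G)\cong H_{\rm PV}(P)^G$ for finite $G$.*

**Corollary D.** *Let $G$ act faithfully. In the following two cases, $H^n_{\rm cl}(P^G)\cong\mathcal H^n\oplus\mathcal H^{n+1}$ for all $n\ge0$.*

1. *$X$ is symplectic, the action is Hamiltonian, and $[a_\lambda b]=\{a,b\}$ for $a,b\in\mathcal O(X)$. Here $\mathcal H=(H_{\rm dR}(X)\otimes\Lambda\mathfrak g)^G$.*
2. *$P$ is the free boson PVA on a nondegenerate quadratic space $\mathfrak h$, and $G\subset O(\mathfrak h)$. Here $\mathcal H=H(\Lambda(\mathfrak h\oplus\mathfrak g),d)^G$, where $d\mathfrak h=0$ and $d|_{\mathfrak g}$ is the inclusion $\mathfrak g\subset\mathfrak{so}(\mathfrak h)=\Lambda^2\mathfrak h$.*

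Finally, some hypothesis is needed even for injectivity.

**Proposition E.** *There is a PVA for which $\varphi^*\colon H^3_{\rm PV}\to H^3_{\rm cl}$ is not injective.*

Thus the unconditional injectivity stated in [BDHKV, Theorem 5.1], quoted there from [BDHK], is false. We do not use it. The main theorem of [BDHKV] is unaffected, being a case of Theorem A.

### Method

Where the action is free, the pullback of the cotangent complex of $P^G$ is an explicit two-term complex. After a reduction due to Luna and Richardson, the remaining locus is contained in the zero set of a nonzero *differential* ideal. Such an ideal has infinite depth, so this locus does not contribute to cohomology.

The use of depth is modelled on Schlessinger's proof of the rigidity of quotient singularities [Sl]. Freeness over $k[\partial]$ is used as in Etingof's argument in [BDHKV]. André–Quillen theory is also used in this context in [BN].

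## 2. Reduction to a vanishing statement

For a differential algebra $B$, let $\mathcal D_B=B[\partial]$, with $\partial b-b\partial=b'$. Differential $B$-modules are left $\mathcal D_B$-modules. An example is the module $\Omega_B$ of Kähler differentials, with universal derivation $\delta$. We write $\boxtimes$ for the tensor product over $k$ of $s$ such modules, regarded as a $\mathcal D_B^{\otimes s}$-module.

For a $\mathcal D_B$-module $M$, let the $t$-th copy of $\mathcal D_B$ act on $M[\lambda_1,\dots,\lambda_s]$ by
$$\partial\mapsto-\lambda_t,\qquad b\mapsto\sum_{j\ge0}\frac{b^{(j)}}{j!}\,\frac{\partial^j}{\partial\lambda_t^j}.\tag{2.1}$$
These actions commute with each other and with $\nabla=\partial+\lambda_1+\dots+\lambda_s$. The operator $\nabla$ is injective for $s\geq 1$. Put $\Delta_sM=\operatorname{coker}\nabla$.

Eliminating $\lambda_t$ identifies $\Delta_sM$ with $M[\lambda_i:i\ne t]$, on which the $t$-th copy of $B$ acts by ordinary multiplication. Hence:

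$$\Delta_sB\ \text{ and }\ B[\lambda_1,\dots,\lambda_s]\cong\Delta_{s+1}B\ \text{ are free over each of the $s$ copies of }B.\tag{2.2}$$

The $\mathcal D_B$-module $B[\lambda]$ is free on the generator $1$, because $\partial^jb\cdot1=(-\lambda)^jb$. So we have a free resolution
$$0\to B[\lambda]\xrightarrow{\ \nabla\ }B[\lambda]\to B\to0.\tag{2.3}$$

Let $L(B)$ be the Harrison chain complex,
$$L_q(B)=B\otimes\big(B^{\otimes(q+1)}/\text{shuffle products}\big),\qquad q\ge0,$$
with the Hochschild boundary. It is a complex of $\mathcal D_B$-modules. We use three standard facts in characteristic $0$ [Ba, GS, Q, Lo].

- Harrison's conditions on a cochain say that it vanishes on shuffle products.
- The quotient of $B^{\otimes n}$ by shuffle products is naturally isomorphic to $e_nB^{\otimes n}$, for an idempotent $e_n\in\mathbb Q[S_n]$.
- $H_q(M\otimes_BL(B))$ is the André–Quillen homology $D_q(B/k;M)$. In particular $H_0L(B)=\Omega_B$.

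Set
$$\mathrm{Har}_s(B,M)=\operatorname{Hom}_{\mathcal D_B^{\otimes s}}\big(L(B)^{\boxtimes s},M\big)$$
for a $\mathcal D_B^{\otimes s}$-module $M$. Its $H^0$ is $\operatorname{Hom}_{\mathcal D_B^{\otimes s}}(\Omega_B^{\boxtimes s},M)$.

An element of degree $q$ of $\mathrm{Har}_s(B,\Delta_sB)$ is a family of maps
$$B^{\otimes k_1}\otimes\dots\otimes B^{\otimes k_s}\to\Delta_sB,\qquad k_t\ge1,\quad \textstyle\sum k_t=s+q,$$
that are sesquilinear and satisfy Harrison's conditions in each block. By (2.1), the differential is that of [BDHKV, §6.3], up to signs which are removed by rescaling the summands. Therefore
$$H^q\,\mathrm{Har}_s(B,\Delta_sB)=H^{s+q}\big(C^s_{\rm sesq,Har}(B,B)\big).\tag{2.4}$$

**Lemma 2.1.** *If the groups* (2.4) *vanish for all $q,s\ge1$, then $\varphi$ is a quasi-isomorphism for every PVA structure on $B$.*

*Proof.* Let $F_sC_{\rm cl}$ consist of the cochains that vanish on graphs with fewer than $s$ connected components. For any PVA and $s\geq1$, [BDHKV, Theorem 1.2] identifies $\operatorname{gr}_sC_{\rm cl}$ with the $S_s$-invariants of the sesquilinear Harrison complex, in degrees $\ge s$. It is zero in lower degrees.

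By hypothesis, its cohomology is concentrated in degree $s$. The cocycles of degree $s$ are the skewsymmetric sesquilinear maps satisfying the Leibniz rules, that is, $C^s_{\rm PV}$. Also $\operatorname{gr}_0C_{\rm cl}=B/\partial B=C^0_{\rm PV}$.

Filter $C_{\rm PV}$ by $F_s=C^{\ge s}_{\rm PV}$. Then $\varphi$ is filtered and $\operatorname{gr}\varphi$ is a quasi-isomorphism. Both filtrations are finite in each degree, so $\varphi$ is a quasi-isomorphism. ∎

## 3. The vanishing theorem

Call a differential algebra $P$ *differentially smooth* if it is reduced, $D_q(P/k;P)=0$ for $q>0$, and $\Omega_P$ is projective over $\mathcal D:=\mathcal D_P$. No finiteness is assumed.

For smooth affine $X$, the algebra $P=\mathcal O(J_\infty X)$ is differentially smooth. Indeed, it is a filtered union of smooth algebras, and the universal property of arcs gives $\Omega_P=\mathcal D\otimes_{\mathcal O(X)}\Omega_{\mathcal O(X)}$.

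A sequence $f_1,\dots,f_r$ is *weakly regular* on a module $M$ if each $f_i$ acts injectively on $M/(f_1,\dots,f_{i-1})M$. These quotients are allowed to be zero.

Let a reductive group $G$ act rationally on a differentially smooth algebra $P$, commuting with $\partial$, and put $A=P^G$. Call $f\in A$ *free* if $\operatorname{Spec}P_f\to\operatorname{Spec}A_f$ is a $G$-torsor. Call $(P,G)$ **admissible** if there are arbitrarily long sequences of free elements that are weakly regular on $P$. For $G=1$ this always holds, with $f_i=1$.

In this section $(P,G)$ is admissible.

**Lemma 3.1.** *$L(A)$ is homotopy equivalent, over $\mathcal D_A$, to a complex $\overline L$ of projective $\mathcal D_A$-modules in degrees $\ge0$.*

*Proof.* Let $K$ be the kernel of $\delta\colon A\to\Omega_P$. It is a subalgebra on which $\partial$ vanishes.

The image of $a\in K$ in any residue field of $P$ has zero differential, so it is algebraic over $k$. The multiplicative set $\{p(a):0\ne p\in k[t]\}$ therefore meets every prime of $P$, and so contains $0$. Since $P$ is reduced, $K$ is a filtered union of finite étale $k$-algebras.

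Thus $L(K)$ is an acyclic, bounded below complex of free $K$-modules, and is contractible. Since $\partial K=0$, the complex $L'=A\otimes_KL(K)$ is contractible over $\mathcal D_A$.

The ring $\mathcal D=\bigoplus_j\partial^jP$ is free as a left $k[\partial]$-module. Hence $A/K\subset\Omega_P$ embeds in a free $k[\partial]$-module, and is itself free. Write $A=K\oplus F$ with $F$ free over $k[\partial]$. Then, $S_n$-equivariantly,
$$A^{\otimes n}=K^{\otimes n}\oplus F_n,$$
where $F_n$ is a sum of tensor products having at least one factor $F$.

For any $k[\partial]$-module $E$, the module $k[\partial]\otimes E$ with the diagonal action is free on a $k$-basis of $1\otimes E$, as one sees by filtering by degree in the first factor. So $F_n$ is free. It follows that
$$L_{n-1}(A)=L'_{n-1}\oplus\big(\mathcal D_A\otimes_{k[\partial]}e_nF_n\big),$$
and the second summand is projective. Thus $L'$ is a termwise split contractible subcomplex, and $\overline L=L(A)/L'$ has the required properties. ∎

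**Lemma 3.2.** *Let $w\colon Q\to T$ be a map of bounded below chain complexes of projective $\mathcal D$-modules. Suppose that $w_f$ is a quasi-isomorphism for every free $f$. Let $M$ be a $\mathcal D^{\otimes s}$-module that is flat over each of the $s$ copies of $P$. Then*
$$\operatorname{Hom}_{\mathcal D^{\otimes s}}(T^{\boxtimes s},M)\to\operatorname{Hom}_{\mathcal D^{\otimes s}}(Q^{\boxtimes s},M)$$
*is a quasi-isomorphism.*

*Proof.* Let $R$ be the cone of $w$, with $R_q=0$ for $q<a$. We first prove the following by induction on $r$.

> If a $\mathcal D$-module $E$ has a weakly regular sequence $f_1,\dots,f_r$ of free elements, then $H^i\operatorname{Hom}_{\mathcal D}(R,E)=0$ for $i<a+r$.

The case $r=0$ is clear. For $r>0$ put $f=f_1$, and consider the exact sequence of $\mathcal D$-modules
$$0\to E\to E_f\to E_f/E\to0.$$
The complex $R_f$ is acyclic, bounded below and termwise projective over $\mathcal D_{P_f}$, so it is contractible. Hence $\operatorname{Hom}_{\mathcal D}(R,E_f)=\operatorname{Hom}_{\mathcal D_{P_f}}(R_f,E_f)$ is acyclic, and
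$$H^i\operatorname{Hom}_{\mathcal D}(R,E)\cong H^{i-1}\operatorname{Hom}_{\mathcal D}(R,E_f/E).$$
As a $P$-module, $E_f/E$ is an increasing union of iterated extensions of $E/fE$. So $f_2,\dots,f_r$ is weakly regular on it, and the induction is complete.

A weakly regular sequence on $P$ is weakly regular on every flat $P$-module. By admissibility, $\operatorname{Hom}_{\mathcal D}(R,M)$ is therefore acyclic for each of the $s$ actions of $\mathcal D$ on $M$.

Now factor $w^{\boxtimes s}$ into $s$ maps, changing one factor at a time. Up to reordering, each has cone $R\boxtimes R'$, where $R'$ is a bounded below complex of projective $\mathcal D^{\otimes(s-1)}$-modules. The complex
$$\operatorname{Hom}_{\mathcal D^{\otimes s}}(R\boxtimes R',M)=\operatorname{Hom}_{\mathcal D^{\otimes(s-1)}}\big(R',\operatorname{Hom}_{\mathcal D}(R,M)\big)$$
is acyclic, because the inner complex is. ∎

We now construct the complex $T$ to which the lemma will be applied. The infinitesimal action gives a $\mathcal D$-linear map
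$$\alpha\colon\Omega_P\to P\otimes\mathfrak g^*,\qquad\alpha(\delta p)(\xi)=\xi p.$$
Since $\Omega_P$ is projective, $\alpha$ lifts through (2.3) to a map $\mu\colon\Omega_P\to P[\lambda]\otimes\mathfrak g^*$. Define a complex of projective $\mathcal D$-modules, in homological degrees $0$ and $-1$, by
$$T=\Big[\ \Omega_P\oplus(P[\lambda]\otimes\mathfrak g^*)\longrightarrow P[\lambda]\otimes\mathfrak g^*\ \Big],\qquad(\omega,\zeta)\mapsto\mu(\omega)-\nabla\zeta.$$
By (2.3), the projection from $T$ to $[\Omega_P\xrightarrow{\alpha}P\otimes\mathfrak g^*]$ is a quasi-isomorphism.

Let $j\colon P\otimes_A\Omega_A\to\Omega_P$ be the natural map. Since $\mathfrak g$ kills $A$, we have $\alpha j=0$. So there is a unique $\mathcal D$-linear map
$$\psi\colon P\otimes_A\Omega_A\to P[\lambda]\otimes\mathfrak g^*\qquad\text{with}\qquad\nabla\psi=\mu j.\tag{3.1}$$
We obtain a chain map
$$w\colon P\otimes_AL(A)\to P\otimes_A\Omega_A\xrightarrow{(j,\psi)}T.$$

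**Proposition 3.3.** *For $M$ as in Lemma 3.2, the map $w$ induces a quasi-isomorphism*
$$\operatorname{Hom}_{\mathcal D^{\otimes s}}(T^{\boxtimes s},M)\to\mathrm{Har}_s(A,M).$$
*In particular, $H^q\,\mathrm{Har}_s(A,M)=0$ for $q>0$.*

*Proof.* Let $f$ be free. Then $A_f\to P_f$ is smooth, and $\alpha$ identifies $\Omega_{P_f/A_f}$ with $P_f\otimes\mathfrak g^*$. The Jacobi–Zariski sequence of $k\to A_f\to P_f$ gives
$$H_q(P_f\otimes_AL(A))=D_q(A_f/k;P_f)\cong D_q(P_f/k;P_f)=0\qquad(q>0),$$
together with an exact sequence
$$0\to P_f\otimes_A\Omega_A\to\Omega_{P_f}\xrightarrow{\alpha}P_f\otimes\mathfrak g^*\to0.$$
So $w_f$ is a quasi-isomorphism.

By Lemma 3.1, $P\otimes_AL(A)$ is homotopy equivalent to the complex $Q=P\otimes_A\overline L$ of projective $\mathcal D$-modules. Lemma 3.2 and extension of scalars give the first assertion. The second follows because $\operatorname{Hom}(T^{\boxtimes s},M)$ lives in cohomological degrees $-s,\dots,0$. ∎

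**Theorem 3.4.** *The conclusions of Theorem A hold for $A=P^G$ whenever $(P,G)$ is admissible.*

*Proof.* The Reynolds operator $P\to A$ is $A$-linear and commutes with $\partial$. So $\Delta_sA$ is a direct summand of $\Delta_sP$ over $\mathcal D_A^{\otimes s}$. By (2.2), Proposition 3.3 applies to $M=\Delta_sP$. Hence the groups (2.4) vanish for $B=A$ and $q>0$. Now apply Lemma 2.1. ∎

## 4. Proof of Theorem A

The complex $\mathrm{Har}_s(A,\Delta_sA)$ is a direct summand of $\mathrm{Har}_s(A,\Delta_s(A\otimes\bar k))$. The latter is the corresponding complex for $A\otimes\bar k$ over $\bar k$. We may therefore assume that $k$ is algebraically closed.

Put $P=\mathcal O(J_\infty X)$ and $P^{(m)}=\mathcal O(J_mX)$. Zariski locally on $X$, the algebra $P$ is a polynomial ring over $P^{(m)}$. In particular $P$ is flat over $P^{(m)}$, and $\mathfrak pP$ is prime for every prime $\mathfrak p\subset P^{(m)}$. In Lemmas 4.1 and 4.2 we allow the smooth affine variety $X$ to be disconnected.

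We use the following results on a reductive group $G$. In (I) and (II), $Z$ is a smooth affine $G$-variety with $Z/\!/G$ irreducible.

**(I)** (Luna [Lu1].) Stabilizers of closed orbits are reductive. One of them, the *principal* stabilizer, is conjugate to a subgroup of each of the others. The closed orbits with principal stabilizer form a dense open subset of $Z/\!/G$. Near the image of a closed orbit with trivial stabilizer, $Z\to Z/\!/G$ is a $G$-torsor.

**(II)** (Luna [Lu1, Lu2]; see also [LR].) Let $H\subset G$ be reductive, with normalizer $N$. Then $Z^H$ is smooth, $N$ is reductive, and $Z^H/\!/N\to Z/\!/G$ is finite. For $z\in Z^H$, the orbit $Nz$ is closed if and only if $Gz$ is closed.

**(III)** (Oberst, Doi; see [Sn, Theorem I].) Let $G$ act rationally on a commutative algebra $B$, with coaction $\rho$. If
$$\mathrm{can}\colon B\otimes B\to B\otimes\mathcal O(G),\qquad b\otimes c\mapsto(b\otimes1)\rho(c),$$
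is surjective, then $\operatorname{Spec}B\to\operatorname{Spec}B^G$ is a $G$-torsor.

**Lemma 4.1.** *Let $f\in P$ be a nonzerodivisor and $\mathfrak p\subset P^{(m)}$ a prime. Then $\partial^nf\notin\mathfrak pP$ for some $n$.*

*Proof.* After shrinking $X$ around the image of $\mathfrak p$, we may assume that $X$ is connected and has étale coordinates $u_i$. Then $P=\mathcal O(X)[u_i^{(j)}:j\ge1]$. We must show that the ideal
$$\mathfrak c=\{a\in P:\partial^na\in\mathfrak pP\text{ for all }n\ge0\}$$
is zero.

Fix $i$. Put $\eta_j=\partial/\partial u_i^{(j)}$, with $\eta_j=0$ for $j<0$. Then $[\eta_j,\partial]=\eta_{j-1}$, and $\eta_j$ preserves $\mathfrak pP$ for $j>m$. So for $a\in\mathfrak c$, $l\in\mathbb Z$ and all large $n$,
$$\eta_{n-l}\,\partial^na=\sum_{h\ge0}\binom nh\,\partial^h\eta_{h-l}\,a\ \in\ \mathfrak pP.$$
Only finitely many $\eta_{h-l}a$ are nonzero, and the polynomials $\binom nh$ in $n$ are linearly independent. Hence $\partial^h\eta_{h-l}a\in\mathfrak pP$ for all $h$ and $l$. Thus $\mathfrak c$ is stable under all the partial derivatives $\partial/\partial u_i^{(j)}$.

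Every element of $\mathfrak c$ therefore has zero Taylor series at a $k$-point of $V(\mathfrak pP)$. The jet schemes of $X$ are smooth and connected, so $\mathfrak c=0$. ∎

**Lemma 4.2.** *If $G$ permutes the components of $X$ transitively and* (F) *holds, then $(P,G)$ is admissible.*

*Proof.* By (I), there is a nonzero invariant $f\in P^{(m)}$ such that $(J_mX)_f$ is a torsor over its quotient. It is nonzero on every component, so it is a nonzerodivisor in $P$.

Let $I\subset P\otimes\mathcal O(G)$ be the image of $\mathrm{can}$. It is a $P$-subalgebra stable under $\partial\otimes1$. Choose a finite set $\Sigma$ of algebra generators of $\mathcal O(G)$, and put
$$\mathfrak b=\{a\in A:a\otimes\sigma\in I\text{ for all }\sigma\in\Sigma\}.$$
This is a differential ideal of $A$, and it contains a power of $f$. For $a\in\mathfrak b$ the map $\mathrm{can}$ for $P_a$ is surjective, so $a$ is free by (III).

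It remains to extend a weakly regular sequence $f_1,\dots,f_r\in\mathfrak b$, where $r\geq 0$, by one more element of $\mathfrak b$. Choose $m'$ with all $f_i\in P^{(m')}$. The module $P^{(m')}/(f_1,\dots,f_r)$ has a finite filtration with quotients $P^{(m')}/\mathfrak p_i$, where the $\mathfrak p_i$ are prime. By flatness, $P/(f_1,\dots,f_r)$ has a finite filtration whose quotients are the domains $P/\mathfrak p_iP$.

By Lemma 4.1, $\mathfrak b$ lies in none of the primes $A\cap\mathfrak p_iP$. By prime avoidance, some $f_{r+1}\in\mathfrak b$ lies outside all of them. It acts injectively on $P/(f_1,\dots,f_r)$. ∎

The next lemma removes (F). Its proof is the argument of Luna and Richardson [LR], applied to all jet schemes at once.

**Lemma 4.3.** *Let $X$ be connected. There are a reductive group $G'$ and a smooth affine $G'$-variety $Y$, satisfying the hypotheses of Lemma 4.2, such that*
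$$\mathcal O(J_\infty X)^G\cong\mathcal O(J_\infty Y)^{G'}$$
*as differential algebras.*

*Proof.* The projection $J_{m+1}X\to J_mX$ is an equivariant torsor under a vector bundle. The base is affine and $G$ is reductive, so it has an equivariant section, which is a closed embedding.

By (I), the principal stabilizers of the $J_mX$ therefore decrease with $m$, up to conjugacy. So they equal a fixed group $H$ for $m\ge m_0$. Choose $z_{m_0}\in J_{m_0}X$ with closed orbit and stabilizer $H$, and let $z_m\in J_mX$ be its images under the sections. All the $z_m$ lie over one point $x\in X^H$.

Let $N$ be the normalizer of $H$, put $G'=N/H$, and let $Y$ be the union of the $N$-translates of the component of $X^H$ through $x$. The point $z_{m_0}\in J_{m_0}Y$ has a closed $G'$-orbit with trivial stabilizer. So $(Y,G')$ satisfies the hypotheses of Lemma 4.2.

Fix $m\ge m_0$ and put $Z=J_mX$. Since $Z^H=J_m(X^H)$, the variety $J_mY/\!/N$ is the connected component of the normal variety $Z^H/\!/N$ that contains $[z_m]$.

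The finite map $\pi\colon Z^H/\!/N\to Z/\!/G$ is bijective over the principal open subset. Indeed, by (II), a closed $N$-orbit over a principal point lies in the closed orbit $G/H$ over that point, and $(G/H)^H=N/H$.

Hence some component of $Z^H/\!/N$ maps finitely and birationally onto the normal variety $Z/\!/G$, and therefore isomorphically. The fibre of $\pi$ through $[z_m]$ is a single point, so this component is $J_mY/\!/N$.

Thus restriction $\mathcal O(J_mX)^G\to\mathcal O(J_mY)^{G'}$ is bijective for $m\ge m_0$. Passing to the union over $m$ gives the claim, since restriction commutes with $\partial$. ∎

Theorem A now follows from Lemmas 4.3 and 4.2 and Theorem 3.4. ∎

## 5. Proof of Theorem C

By Lemma 4.2, the pair $(P,G)$ is admissible. Put $A=P^G$.

For PVAs $B\subset B'$, let $\widetilde C^n(B,B')$ be the skewsymmetric part of
$$\operatorname{Hom}_{\mathcal D_B^{\otimes n}}\big(\Omega_B^{\boxtimes n},B'[\lambda_1,\dots,\lambda_n]\big).$$
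This is the *basic complex* [BKV, BDK1]. It is a differential graded commutative algebra under the shuffle product and the Chevalley–Eilenberg differential $d$. (This differential differs from that of [BDHKV] by the harmless factor $(-1)^{n+1}$.) The operator $\nabla$ induces an even derivation commuting with $d$, which we denote by $\partial$. Write $\widetilde C(B)=\widetilde C(B,B)$.

**Step 1: the variational complex is a quotient of the basic complex.** For $n\ge1$, apply $\operatorname{Hom}(\overline L^{\boxtimes n},-)$ to
$$0\to A[\lambda_1,\dots,\lambda_n]\xrightarrow{\nabla}A[\lambda_1,\dots,\lambda_n]\to\Delta_nA\to0.$$
The module on the left is a direct summand of $P[\lambda_1,\dots,\lambda_n]$, so its $H^1$ vanishes by (2.2) and Proposition 3.3. Taking $H^0$ and then skewsymmetric parts gives an exact sequence
$$0\to\widetilde C^n(A)\xrightarrow{\partial}\widetilde C^n(A)\to C^n_{\rm PV}(A)\to0\qquad(n\ge1).\tag{5.1}$$
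Together with $C^0_{\rm PV}(A)=A/\partial A$, this gives $C_{\rm PV}(A)=\widetilde C(A)/\partial\widetilde C(A)$. Taking $G=1$, the same holds for $P$.

**Step 2: the basic complex as an algebra.** For a $\mathcal D$-module $E$, put $E^\vee=\operatorname{Hom}_{\mathcal D}(E,P[\lambda])$. This is a $P$-module under ordinary multiplication of values. For finitely generated projective $E_i$, multiplication of values gives an isomorphism
$$E_1^\vee\otimes_P\dots\otimes_PE_n^\vee\ \cong\ \operatorname{Hom}_{\mathcal D^{\otimes n}}\big(E_1\boxtimes\dots\boxtimes E_n,\ P[\lambda_1,\dots,\lambda_n]\big),$$
as one checks for $E_i=\mathcal D$. In particular $\widetilde C(P)=\Lambda_P\Theta$, where $\Theta=\Omega_P^\vee$.

Choose the lift $\mu$ of §3 by setting $\mu_\xi(\delta a)=\xi a$ for $a\in\mathcal O(X)$ and $\xi\in\mathfrak g$. This choice is $G$-equivariant. The components of $\mu$ and $\psi$ are elements $\mu_\xi\in\Theta$ and $\psi_\xi\in\widetilde C^1(A,P)$.

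The dual of $T$ is
$$T^\vee=\big[P[\lambda]\otimes\mathfrak g\longrightarrow\Theta\oplus(P[\lambda]\otimes\mathfrak g)\big],$$
and the second component of its differential is multiplication by $-\lambda$. So, over $P$, it is the direct sum of a contractible complex and the module $\Theta\oplus(P\otimes\mathfrak g)$ in degree $0$.

Proposition 3.3, applied to $M=P[\lambda_1,\dots,\lambda_n]$, now gives an $S_n$-equivariant isomorphism
$$\big(\Theta\oplus(P\otimes\mathfrak g)\big)^{\otimes_Pn}\ \cong\ \operatorname{Hom}_{\mathcal D_A^{\otimes n}}\big(\Omega_A^{\boxtimes n},M\big).$$
Taking skewsymmetric parts, we get a $G$-equivariant isomorphism of graded algebras
$$\widetilde C(P)\otimes\Lambda\mathfrak g\ \cong\ \widetilde C(A,P).\tag{5.2}$$
It is restriction on $\widetilde C(P)$, and it sends $\xi\in\mathfrak g$ to $\psi_\xi$. Taking $G$-invariants gives $\mathcal B\cong\widetilde C(A)$.

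**Step 3: the operators.** The image of $\mu_\xi$ in $C^1_{\rm PV}(P)$ is the derivation $\xi$. It is a cocycle, because $G$ preserves the bracket. By (5.1) for $P$, there is a unique $\nu_\xi\in\widetilde C^2(P)$ with $\partial\nu_\xi=d\mu_\xi$. Then
$$\partial\psi_\xi=\mu_\xi,\qquad d\psi_\xi=\nu_\xi.\tag{5.3}$$
The first equation is (3.1). The second follows by applying $d$ to the first, since $\partial$ is injective on $\widetilde C^2(A,P)$.

Together with Step 1, this proves $C_{\rm PV}(A)\cong\mathcal B/\partial\mathcal B$. For finite $G$ we get $C_{\rm PV}(A)\cong C_{\rm PV}(P)^G$, and Theorem A gives the last assertion. ∎

**Remarks.**

1. For finite $G$, condition (F) holds after dividing by the kernel of the action.
2. Steps 1 and 2 do not use the bracket. So for finite $G$, *every* PVA bracket on $P^G$ extends uniquely to an element of $C^2_{\rm PV}(P)^G$. The Jacobiator of the extension restricts to zero, and hence is zero. Theorem C therefore covers all PVA structures on $P^G$ in this case.
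3. The elements $\psi_\xi=\partial^{-1}\mu_\xi$ are analogous to the odd nonlocal variables used for weakly nonlocal Poisson brackets in [LV].

## 6. Proof of Corollary D

**Condition (F).** In both cases $G$ acts faithfully on $X$ and preserves a nondegenerate bilinear form on the tangent bundle. Take a closed orbit $Gx$, with reductive stabilizer $S$, and put $V=T_xX$.

The kernel of the action of $S$ on $V$ is reductive, so it acts trivially on the completed local ring at $x$, and hence on $X$. Thus $S\subset GL(V)$. Since $\det=\pm1$ on $S$, the group $S$ is closed in $\operatorname{End}V=V^m$, where $m=\dim X$.

There is an $S$-equivariant map $X\to V$ that sends $x$ to $0$ and is étale at $x$. It identifies the fibre of $J_mX$ over $x$ with $V^m$. So the preimage of $Gx$ in $J_mX$ is the closed subvariety $G\times^SV^m$. A basis of $V$ gives a point of it with closed orbit and trivial stabilizer. This proves (F).

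**Reduction to $\mathcal B$.** The kernel of $\partial$ on $\mathcal B$ is $k$. So there is an exact sequence of complexes
$$0\to\mathcal B/k\xrightarrow{\partial}\mathcal B\to C_{\rm PV}(P^G)\to0.$$
By its long exact sequence and Theorem A, it suffices to show that $H(\mathcal B)=\mathcal H$ and that $\partial$ acts by zero on it.

**Case 1.** The identity of $P$ extends to a map of differential graded algebras from the de Rham complex $\Omega_P^\bullet$ to $\widetilde C(P)$, commuting with $\partial$ and $G$.

In degree $1$, filter the source by the order of derivatives and the target by the degree in $\lambda$. The associated graded map is a sum of copies of the Poisson isomorphism between the cotangent and tangent bundles of $X$, pulled back to $P$. Hence $\widetilde C(P)\cong\Omega^\bullet_P$. Its cohomology is $H_{\rm dR}(X)$, because each $J_mX\to X$ is an iterated affine bundle.

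Write $\xi a=\{a,h_\xi\}$ with $h_\xi\in\mathcal O(X)$. Then $\mu_\xi=dh_\xi$, so $\nu_\xi=0$ and $H(\mathcal B)=\mathcal H$. The derivation $\partial$ kills de Rham classes by Cartan's formula, and $\partial\psi_\xi=dh_\xi$ is exact. So $\partial$ acts by zero.

**Case 2.** Let $u_i$ be an orthonormal basis of $\mathfrak h$, so that $[{u_i}_\lambda u_j]=\delta_{ij}\lambda$. Let $\theta_i\in\Theta$ be dual to $\delta u_i$. Then $\widetilde C(P)$ is the free graded commutative algebra on the elements $\partial^ju_i$ and $\partial^j\theta_i$, with
$$du_i=\partial\theta_i,\qquad d\theta_i=0.$$
If $\xi u_i=\sum_j\xi_{ij}u_j$, then $\xi_{ij}=-\xi_{ji}$, and
$$\mu_\xi=\sum\xi_{ij}u_j\theta_i,\qquad\nu_\xi=\tfrac12\sum\xi_{ij}\theta_j\theta_i.$$
So the algebra (5.2) is the tensor product of two complexes. One is $\Lambda(\theta_i,\psi_\xi)=\Lambda(\mathfrak h\oplus\mathfrak g)$. The other is the Koszul complex on the pairs $(\partial^ju_i,\partial^{j+1}\theta_i)$, whose cohomology is $k$. Hence $H(\mathcal B)=\mathcal H$.

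Give $\partial^ju_i$ weight $j+1$, give $\partial^j\theta_i$ weight $j$, and give $\psi_\xi$ weight $0$. Then $d$ preserves weights, $\partial$ raises them by $1$, and $\mathcal H$ has weight $0$. So $\partial$ acts by zero. ∎

For $G=1$, case 2 is in [BDK1], and the relation with de Rham cohomology in case 1 appears in [Bo, BN].

**Application to vertex algebras.** Let $V$ be a vertex algebra with a good filtration that splits over $k[\partial]$; half-integer indices are allowed. By [BDK2, (1.19)], its bounded cohomology satisfies
$$\dim H^n_{\rm ch,b}(V)\le\dim H^n_{\rm cl}(\operatorname{gr}V).$$
Take for $V$ a $\beta\gamma$-system or a free boson vertex algebra, with generators in filtration degree $\frac12$. Let $G$ be a reductive subgroup of the symplectic or orthogonal group, respectively. Then $\operatorname{gr}V^G=P^G$. Its components of positive degree are free over $k[\partial]$, so the filtration splits. Corollary D gives
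$$\dim H^n_{\rm ch,b}(V^G)\le\dim\mathcal H^n+\dim\mathcal H^{n+1}<\infty.$$
In particular, $H^n_{\rm ch,b}(V^G)=0$ for all $n\ge1$ when $V$ is a $\beta\gamma$-system and $G$ is finite. The same holds for the $\{\pm1\}$-orbifold of one free boson.

## 7. Proofs of Propositions B and E

**Proof of Proposition B.** For a vector space $E$, put $A(E)=S(W\otimes E)^G$, and let $I_e(E)$ be the part of degree $e$ of $A(E)_+/A(E)_+^2$. Then $I_e$ is a homogeneous polynomial functor of degree $e$.

By hypothesis, $I_e\ne0$ for some $e\ge2$. It is a sum of Schur functors, so $\dim I_e(k^m)$ is a polynomial in $m$ of degree $e$. Identify $k^m$ with the span of $1,\partial,\dots,\partial^{m-1}$. Then $A(k^m)$ is an algebra retract of $A=A(k[\partial])$.

Suppose $A$ is formally smooth. Then its finitely generated retract $A(k^m)$ is smooth, of dimension at most $m\dim W$. So $\dim I_e(k^m)\le m\dim W$ for all $m$, a contradiction.

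Suppose $A$ is finitely generated as a differential algebra. Then $I_e(k[\partial])$ is a finitely generated $k[\partial]$-module, graded by the number of derivatives. Its part of degree at most $em$ has dimension $O(m)$. But this part contains $I_e(k^m)$, again a contradiction. ∎

**Proof of Proposition E.** Let $B$ be the algebra of differential polynomials in $u_1,u_2,u_3$. Let $\langle\cdot_\lambda\cdot\rangle$ be the skewsymmetric sesquilinear bracket satisfying the Leibniz rules with
$$\langle{u_1}_\lambda u_2\rangle=u_3,\qquad\langle{u_1}_\lambda u_3\rangle=u_1,\qquad\langle{u_2}_\lambda u_3\rangle=\langle{u_i}_\lambda u_i\rangle=0.$$
Its Jacobiator $J$ is a variational $3$-cochain, and $J(u_1\otimes u_2\otimes u_3)=u_3$.

For $t\in k$, let $\mathcal V_t=B[z]/(z^2-t)$ with $\partial z=0$. Extend $\langle\cdot_\lambda\cdot\rangle$ and $J$ to $\mathcal V_t$ by $k[z]$-linearity, and call the latter extension $J_t$. Give $\mathcal V_t$ the bracket $z\langle\cdot_\lambda\cdot\rangle$. It satisfies the Leibniz rules, and its Jacobiator is $z^2J_t=tJ_t$. In particular $\mathcal V_0$ is a PVA.

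All the $\mathcal V_t$ have the same underlying $k[\partial]$-module $B\oplus zB$. On this module, the product and bracket define a classical $2$-cochain that is affine in $t$:
$$\Pi_t=\Pi_0+tY.$$
The components of $[\Pi_t,\Pi_t]$ on graphs with two edges, one edge and no edges are, up to nonzero constants, the associator, the defect in the Leibniz rule and the Jacobiator. See [BDHK, proof of Theorem 10.7], or the explicit formula in [BDHKV, §§4.2–4.3]. Hence
$$[\Pi_t,\Pi_t]=c\,t\,\varphi(J_t)$$
for a constant $c\ne0$.

Both sides are polynomial in $t$, and the differential of $C_{\rm cl}(\mathcal V_0)$ is $d=[\Pi_0,\cdot\,]$. Comparing coefficients of $t$ gives $2\,dY=c\,\varphi(J_0)$. Since $\varphi$ is an injective chain map, $J_0$ is a variational cocycle of $\mathcal V_0$, and $\varphi^*[J_0]=0$.

It remains to show that $[J_0]\ne0$. Let $\eta\in C^2_{\rm PV}(\mathcal V_0)$. Since $\partial z=0$, sesquilinearity forces $\eta$ to vanish when one argument is $z$. By the Leibniz rules, $\eta$ is $k[z]$-bilinear. Every term of $d\eta$ involves the bracket of $\mathcal V_0$, so all values of $d\eta$ are divisible by $z$. The value $J_0(u_1\otimes u_2\otimes u_3)=u_3$ is not. ∎
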